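# A short proof of the Billig–Rocha theorem on simple holonomic $A\mathcal V$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Rocha proved that a simple holonomic $A\mathcal V$-module on affine space is the tensor product of a simple holonomic module over the Weyl algebra and a simple finite-dimensional $\mathfrak{gl}_n$-module. We give a proof by one dimension count and linear algebra. It uses no structure theory of holonomic $D$-modules, and it works over every algebraically closed field of characteristic zero.

## 1. Introduction

### Setting and statement

Let $k$ be an algebraically closed field of characteristic zero, and let $n\ge1$. Put $A=k[x_1,\dots,x_n]$ and $\mathcal V=\operatorname{Der}A$. An *$A\mathcal V$-module* is a module over both $A$ and $\mathcal V$ satisfying $\eta(fv)=\eta(f)v+f(\eta v)$. Equivalently, it is a module over the smash product $R=A\#U(\mathcal V)$.

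Let $D$ be the Weyl algebra, with generators $x_i,\partial_i$. Let $L_+=\bigoplus_{d\ge0}L_d$ be the Lie algebra of polynomial vector fields in new variables $X_1,\dots,X_n$ that vanish at the origin. Here $L_d$ is spanned by the fields $X^a\partial_{X_i}$ with $|a|=d+1$. Then $L_0\cong\mathfrak{gl}_n$, and we regard a $\mathfrak{gl}_n$-module as an $L_+$-module killed by all $L_d$ with $d\ge1$.

Xue and Lü [XL] and Billig, Ingalls and Nasr [BIN] showed that there is an algebra isomorphism $\varphi:R\to D\otimes U(L_+)$, given on $A$ and $\mathcal V$ by

$$
\varphi(f)=f\otimes1,\qquad
\varphi(f\partial_i)=f\partial_i\otimes1+\sum_{a\ne0}\frac{\partial^af}{a!}\otimes X^a\partial_{X_i}.
\tag{1}
$$

Thus an $A\mathcal V$-module is a vector space with commuting actions of $D$ and $L_+$. This is how the tensor product in the theorem becomes an $A\mathcal V$-module. Like [BR1], we start from this description. For completeness, the appendix verifies it.

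The Gelfand–Kirillov dimension of a module $M$ over an algebra $S$ is

$$
\operatorname{GKdim}_S M=\sup_{C,\,M_0}\ \limsup_{r\to\infty}\ \log_r\dim(C^rM_0),
$$

where $C\subset S$ and $M_0\subset M$ range over finite-dimensional subspaces with $1\in C$. If $C$ and $M_0$ generate $S$ and $M$, they attain the supremum, so this agrees with the definition in [BR1]. A finitely generated module over $R$ or $D$ is *holonomic* if it is zero or has Gelfand–Kirillov dimension $n$.

**Theorem** (Billig–Rocha [BR1, Theorem 3.9], for uncountable $k$). *Every simple holonomic $A\mathcal V$-module is isomorphic to $P\otimes Q$, where $P$ is a simple holonomic $D$-module and $Q$ is a simple finite-dimensional $\mathfrak{gl}_n$-module.*

### Previous proofs

The simplest earlier proof I know is the original one in [BR1]. It finds $P$ first, constructs $Q$ as a quotient of $U(L_+)$, and then shows that $Q$ is finite-dimensional. Besides (1), it uses:

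1. Bernstein's inequality for $D$-modules.
2. The Artinian property of holonomic $D$-modules, to find $P$.
3. The infinite-dimensional Schur lemma $\operatorname{End}_D P=k$.
4. The Jacobson density theorem, to describe the kernel of $P\otimes U(L_+)\to M$.
5. Hilbert polynomials of $D$-modules, to prove that Gelfand–Kirillov dimension is additive on $P\otimes Q$.
6. Finite generation of the Lie algebra $L_+$.

Uncountability of $k$ enters in item 3. It could be removed there at the cost of invoking Quillen's lemma [Qu]. The sequel [BR2] treats differentiable modules on smooth varieties. It follows the same route and cites [BR1] for the finite-dimensionality of $Q$.

### What is new

We find the finite-dimensional factor $Q$ first. The tool is Joseph's commutator proof of Bernstein's inequality (see [Co, Chapter 9, §4]). We observe that the same induction, run with coefficients in $\operatorname{End}_D M$, forces $\mathfrak{gl}_n$ to act locally finitely. The factor $P$ is then just the multiplicity space of $Q$.

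So an argument of the same length as the usual proof of item 1 replaces all six items. Schur's lemma is needed only for a finite-dimensional module. Growth estimates for a *commutative* algebra of endomorphisms, obtained by localization, appear in [Ba, §2]. Our estimate needs no commutativity.

Sections 2 and 3 contain the whole proof. Section 4 derives the other two theorems of [BR1] from the same count.

## 2. The dimension count

Let $B_r\subset D$ be the span of the basis monomials $x^a\partial^b$ with $|a|+|b|\le r$. Then $B_r=B_1^r$ and

$$\dim B_r=\binom{r+2n}{2n}\ge \frac{r^{2n}}{(2n)!}.$$

The maps $[\partial_i,\cdot\,]$ and $[\,\cdot,x_i]$ act on these monomials as the formal partial derivatives with respect to $x_i$ and $\partial_i$. Hence they send $B_r$ into $B_{r-1}$, and only scalars are killed by all of them.

**Lemma 1.** *Let $M$ be a $D$-module, $v\in M$, and $u_1,\dots,u_m\in\operatorname{End}_D M$. Suppose that $u_1v,\dots,u_mv$ are linearly independent, and let $W$ be their span. Then for all $r\ge0$,*

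$$
m\cdot\dim B_r\ \le\ \dim(B_rv)\cdot\dim(B_{2r}W).
$$

*Proof.* For $b_1,\dots,b_m\in B_r$, the operator $t=\sum_j b_ju_j$ maps $B_rv$ into $B_{2r}W$. It suffices to show that the resulting linear map

$$B_r^{\oplus m}\longrightarrow\operatorname{Hom}_k(B_rv,\,B_{2r}W)$$

is injective. We use induction on $r$.

Suppose that $t$ kills $B_rv$. If $r\ge1$ and $z$ is one of the $x_i$ or $\partial_i$, then

$$tz-zt=\sum_j[b_j,z]\,u_j$$

kills $B_{r-1}v$ and has coefficients in $B_{r-1}$. By induction, all $[b_j,z]$ vanish. So the $b_j$ are scalars, as they also are when $r=0$. Now $\sum_j b_j\,u_jv=tv=0$ forces every $b_j$ to be zero. ∎

The case $m=1$, $u_1=\mathrm{id}$ is Joseph's argument. It gives $\dim B_r\le(\dim B_{2r}v)^2$ for $v\neq0$, and hence Bernstein's inequality:

$$
\operatorname{GKdim}_D M\ge n\quad\text{for every $D$-module } M\ne0. \tag{2}
$$

Letting $m$ grow with $r$ gives more.

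**Lemma 2.** *Let $M$ be a holonomic $A\mathcal V$-module, and let $F\subset U(L_+)$ be a finite-dimensional subspace containing $1$. Then every $v\in M$ lies in a finite-dimensional $F$-stable subspace.*

*Proof.* Otherwise the chain $kv\subset Fv\subset F^2v\subset\cdots$ is strictly increasing, so $\dim F^rv\ge r$. Elements of $F^r$ commute with $D$, so Lemma 1 applies to $W=F^rv$. Put $C=B_1+F$. Both $B_rv$ and $B_{2r}W$ lie in $C^{3r}v$, and therefore

$$
\frac{r^{2n+1}}{(2n)!}\le\bigl(\dim C^{3r}v\bigr)^2\qquad\text{for all } r.
$$

This gives $\operatorname{GKdim}_R M\ge n+\frac12$, a contradiction. ∎

## 3. Proof of the theorem

Let $M$ be a simple holonomic $A\mathcal V$-module.

**The factor $Q$.** By Lemma 2 with $F=k+L_0$, the module $M$ contains a nonzero finite-dimensional $L_0$-submodule. Choose a simple one, $Q$. The Euler field $E=\sum_iX_i\partial_{X_i}$ is central in $L_0$, so it acts on $Q$ by a scalar $\lambda$.

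Write $M_\mu$ for the $\mu$-eigenspace of $E$ in $M$. The field $E$ commutes with $D$, and $[E,\ell]=d\ell$ for $\ell\in L_d$. Hence

$$DM_\mu\subset M_\mu,\qquad L_dM_\mu\subset M_{\mu+d}.$$

So $N=\bigoplus_{d\ge1}M_{\lambda+d}$ is an $A\mathcal V$-submodule. It does not contain $Q\subset M_\lambda$, so $N=0$. In particular $L_dQ=0$ for all $d\ge1$. Thus $Q$ is an $L_+$-submodule of $M$ on which $L_+$ acts through $\mathfrak{gl}_n$.

**The factor $P$.** Put $P=\operatorname{Hom}_{L_+}(Q,M)$, with $D$ acting through its action on $M$. The evaluation map

$$
P\otimes Q\to M,\qquad p\otimes q\mapsto p(q),
$$

commutes with $D$ and $L_+$. We check that it is bijective.

The subspace $DQ$ is a nonzero $A\mathcal V$-submodule, so $M=\sum_{b\in D}bQ$. Each $bQ$ is zero or an $L_+$-module isomorphic to $Q$. Since $Q$ is simple, $M$ is therefore a direct sum of copies of $Q$ as an $L_+$-module. Since $Q$ is also finite-dimensional, $\operatorname{End}_{L_+}Q=k$ and $\operatorname{Hom}_{L_+}(Q,-)$ commutes with direct sums. Evaluation is thus a direct sum of copies of the isomorphism $k\otimes Q\to Q$. Hence $M\cong P\otimes Q$.

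A nonzero proper submodule $P'\subset P$ would give a nonzero proper submodule $P'\otimes Q\subset M$. So $P$ is simple, and in particular finitely generated. For any nonzero $q\in Q$, the map $p\mapsto p\otimes q$ embeds the $D$-module $P$ in $M$. Hence $\operatorname{GKdim}_DP\le n$, and equality holds by (2). So $P$ is holonomic. ∎

## 4. Finite length and differentiability

This section is not needed for the theorem. In [BR1], finite length and differentiability (Theorems 3.11 and 4.4 there) are obtained from filtrations whose quotients are tensor products. Lemma 2 gives both directly.

Recall that $M$ is *differentiable* if the action map $\rho:\mathcal V\to\operatorname{End}_kM$ is a differential operator between $A$-modules. Here $A$ acts on $\operatorname{End}_kM$ by composition on the left. We use one classical result of Bernstein: holonomic $D$-modules have finite length [Co, Chapter 10, §2].

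**Corollary.** *Every holonomic $A\mathcal V$-module $M$ is holonomic as a $D$-module, has finite length, and is differentiable.*

*Proof.* We first check that $L_0+L_1+L_2$ generates $L_+$. Let $|a|\ge4$, and write $X_iX^a$ as a word with all letters $X_i$ first. Cut it as $X^b\cdot X^c$ after the second letter, or after the third if $X_i$ occurs exactly four times. Then $b_i\ne c_i$ and $2\le|b|,|c|<|a|$. Since

$$[X^b\partial_{X_i},X^c\partial_{X_i}]=(c_i-b_i)X^a\partial_{X_i},$$

the claim follows by induction on $|a|$.

Apply Lemma 2 with $F=k+L_0+L_1+L_2$ to each of finitely many generators of $M$. This gives a finite-dimensional $L_+$-submodule $W$ with $M=DW$. So $M$ is finitely generated over $D$, and $\operatorname{GKdim}_DM\le n$. By (2), it is a holonomic $D$-module. It therefore has finite length over $D$, and hence over $R$.

The operator $E$ has finitely many eigenvalues on $W$, and $L_d$ sends the generalized eigenspace for $\mu$ into that for $\mu+d$. So there is an $s$ with $L_dW=0$ for all $d\ge s$. Then $L_dM=DL_dW=0$ for all $d\geq s$. By (1),

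$$\rho(f\partial_i)=\sum_{|a|\le s}(\partial^af)\circ T_{a,i}$$

with operators $T_{a,i}$ independent of $f$. Thus $\rho$ is a differential operator of order at most $s$. ∎

## Appendix. Verification of the isomorphism (1)

This result is due to [XL] and [BIN]. The subspace

$$J=(\mathcal V\otimes1)\oplus(A\otimes L_+)\subset D\otimes U(L_+)$$

is closed under commutators, and its bracket is that of vector fields in the variables $(x,X)$. By Taylor's formula, (1) assigns to $f\partial_i$ the field

$$f(x)\partial_{x_i}+\bigl(f(x+X)-f(x)\bigr)\partial_{X_i}.$$

In the coordinates $x$ and $y=x+X$, this field is $f(x)\partial_{x_i}+f(y)\partial_{y_i}$. So (1) respects the brackets in $\mathcal V$ and the relations $[\eta,g]=\eta(g)$ for $g\in A$. It therefore defines an algebra homomorphism $\varphi$.

Identify $A\otimes\mathcal V\subset R$ with $\bigoplus_ik[x,y]\partial_i$ by $g\otimes f\partial_i\mapsto g(x)f(y)\partial_i$. Then

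$$\varphi(h\partial_i)=h(x,x)\partial_{x_i}+\bigl(h(x,x+X)-h(x,x)\bigr)\partial_{X_i}.$$

Hence $\varphi$ restricts to a left $A$-linear Lie algebra isomorphism

$$\varphi_1:A\oplus(A\otimes\mathcal V)\to A\oplus J.$$

The algebra $D\otimes U(L_+)$ is presented by the generators $x_i$, $\partial_i$, $L_+$ and their commutator relations. So applying $\varphi_1^{-1}$ to these generators defines an algebra homomorphism $\psi:D\otimes U(L_+)\to R$. It is the identity on $A$, hence left $A$-linear, and so it agrees with $\varphi_1^{-1}$ on all of $A\oplus J$. The source and target of $\varphi_1$ generate the two algebras, so $\psi=\varphi^{-1}$. ∎
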